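\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{Tlemma}{Lemma}
\renewcommand{\theTlemma}{T\arabic{Tlemma}}
\newtheorem{Hlemma}{Lemma}
\renewcommand{\theHlemma}{H\arabic{Hlemma}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{^{\mathsf T}}

\title{The exponential complexity of tensor rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
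\maketitle

\begin{abstract}
The cost of deciding whether a tensor of order three has rank at most $r$
is studied as a function of $r$. Over the real numbers, the general upper
bound $2^{O(r^2)}$ is shown to be optimal under the Exponential Time
Hypothesis, even for tensors with $40$ slices. Over an arbitrary field,
the lower bound $2^{r^{2-o(1)}}$ is obtained. Earlier reductions gave
$2^{\Omega(r)}$. The proofs combine an encoding of matrix equations by
tensors, Strassen's degeneration of matrix multiplication, and a
perturbation argument.
\end{abstract}

\section{Introduction and Results}

\subsection{Tensor rank and its complexity}

Let $U,V,W$ be finite dimensional vector spaces over a field $F$. The
\emph{rank} $\rk_F(T)$ of $T\in U\otimes V\otimes W$ is the least $r$ for
which
\begin{equation}\label{eq:dec}
T=\sum_{l=1}^r x_l\otimes y_l\otimes z_l
\end{equation}
with $x_l\in U$, $y_l\in V$, $z_l\in W$. A tensor of format
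$k\times n\times n$ is a list of $k$ matrices of size $n\times n$, called
its \emph{slices}.

\begin{definition}
The \emph{rank problem over $F$} is to decide whether $\rk_F(T)\le r$,
given an integer $r$ and the list of all entries of $T$. The entries lie
in the prime field of $F$, and $|T|$ denotes the length of the list in
bits.
\end{definition}

The most direct algorithm treats (\ref{eq:dec}) as an arbitrary system of
polynomial equations. It gives the following well known bound.

\begin{lemma}\label{lem:upper}
Over $\R$, over $\C$, and over any fixed finite field, the rank problem can
be solved in time $2^{O(r^2)}|T|^{O(1)}$.
\end{lemma}

\begin{proof}
Gaussian elimination finds the smallest subspaces with
$T\in U'\otimes V'\otimes W'$. Passing to them does not change the rank. If
one of them has dimension greater than $r$, the answer is no. Otherwise
(\ref{eq:dec}) is a system of cubic equations in at most $3r^2$ unknowns.
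Over a finite field we try all values. Over $\R$ we sum the squares of the
equations and apply the following result \cite{Re}: the existence of a real
zero of an integer polynomial of degree $6$ in $v$ variables is decidable
in time $2^{O(v)}$ times a polynomial in the length of the coefficients.
Over $\C$ we first separate real and imaginary parts.
\end{proof}

Lower bounds are stated relative to the \emph{Exponential Time Hypothesis}
(ETH) of Impagliazzo and Paturi \cite{IP}. By the Sparsification Lemma
\cite{IPZ}, it is equivalent to the following assertion: for some $s>0$, no
algorithm decides the satisfiability of 3--CNF formulas with $N$ clauses in
time $O(2^{sN})$.

H\aa stad \cite{Ha} proved that the rank problem is NP--hard. His reduction
has $r=O(N)$, so under ETH it gives the lower bound $2^{\Omega(r)}$.
Shitov \cite{Sh} and Schaefer and \v Stefankovi\v c \cite{SS} showed that
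the problem is polynomially equivalent to solving polynomial systems over
$F$. Song, Woodruff and Zhong \cite{SWZ} obtained the bound
$2^{r^{1-o(1)}}$ for approximating the rank. Algorithms parameterized by
$r$, also for tensors of higher order, are developed in
\cite{BSV,PSV,BS,Ya}. The growth of the running time with the rank is a
central concern of these papers; see in particular \cite{BS}. Already in
order three, there is a gap between the two sides.

\begin{problem}\label{prob}
Where between $2^{\Omega(r)}$ and $2^{O(r^2)}$ does the complexity of the
rank problem lie? How large can $r$ be, in terms of $|T|$, for a polynomial
time algorithm to exist?
\end{problem}

To our knowledge, no lower bound with an exponent superlinear in $r$ was
known over the fields of Lemma~\ref{lem:upper}.

\subsection{Matrix systems}

The reductions just cited spend at least one unit of rank on each Boolean
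variable. We will instead spend $O(d)$ units of rank on an unknown
$d\times d$ matrix.

\begin{definition}
A \emph{matrix system} over a field $F_0$ consists of unknown matrices of
prescribed formats and finitely many equations between them. Each equation
states that a sum of monomials is zero. A monomial is a nonempty product of
factors of compatible formats, each factor being an unknown or a constant
matrix over $F_0$. The \emph{length} of the system is the total number of
occurrences of factors. Its \emph{size} is the largest number of rows or
columns of a factor.
\end{definition}

Signs are absorbed into constant factors. Transposes, traces and entrywise
products of unknowns are not among the permitted operations.

\begin{theorem}\label{thm:encode}
Let $F_0$ be a prime field. There is a polynomial time algorithm which
converts a matrix system over $F_0$, of length $\ell$ and size $d$, into a
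tensor $T$ over $F_0$ of format $40\times n\times n$ and an integer
$r\ge d$, with
\[
n,\,r=O(\ell^2d).
\]
For every field $F\supset F_0$, the system has a solution over $F$ if and
only if $\rk_F(T)\le r$.
\end{theorem}

Theorem~\ref{thm:encode} is proved in Section~\ref{sec:encode}. To apply
it, we must store about $d^2$ independent Boolean choices in a short system
of size $d$.

\subsection{Results}

\subsubsection{The real field}

Over $\R$, Problem~\ref{prob} has an exact answer under ETH: the exponent
in Lemma~\ref{lem:upper} is optimal up to a constant factor.

\begin{theorem}\label{thm:real}
Assume ETH. There is a constant $c>0$ such that no algorithm solves the
rank problem over $\R$ in time
\[
2^{cr^2}|T|^{O(1)}.
\]
This holds already for integer tensors of format $40\times n\times n$. For
these tensors, time $2^{cn^2}|T|^{O(1)}$ is also impossible.
\end{theorem}

A tensor of this format has $40n^2$ entries, so the lower bound is
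exponential in the number of entries. The second question in
Problem~\ref{prob} is answered as follows.

\begin{corollary}\label{cor:threshold}
The rank problem over $\R$ is solvable in polynomial time on instances with
$r=O(\sqrt{\log|T|})$. Assuming ETH, it is not solvable in polynomial time
on the instances with $r\le f(|T|)$, for any function $f$ such that
$f(L)/\sqrt{\log L}\to\infty$.
\end{corollary}

Both statements are proved in Section~\ref{sec:real}. The main step is to
find four matrix equations of size $2m$ whose real solutions approximate
the $2^{m^2}$ vertices of a cube.

\subsubsection{Arbitrary fields}

Over a general field approximation is not available, and we lose a
subpolynomial factor in the exponent. Logarithms are to base $2$.

\begin{theorem}\label{thm:any}
Assume ETH. There is a constant $C$ such that, for every field $F$, no
algorithm solves the rank problem over $F$ in time
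\[
2^{\,r^2/2^{C\sqrt{\log r}}}\;|T|^{O(1)},
\]
even for tensors with $40$ slices.
\end{theorem}

The proof is given in Section~\ref{sec:any}. Together with
Lemma~\ref{lem:upper}, it shows that the dependence on $r$ over $\C$ and
over each finite field is $2^{r^{2-o(1)}}$, assuming ETH.

\begin{remark}
We do not know whether the factor $2^{C\sqrt{\log r}}$ can be removed over
$\C$ or over finite fields. The proof of Theorem~\ref{thm:real} uses the
ordering of $\R$, as well as entries with polynomially many digits. The
number $40$ has not been optimized. For two slices, the rank is governed by
the Kronecker normal form \cite{Ja}.
\end{remark}

\section{Encoding matrix equations by tensors}\label{sec:encode}

In this section we prove Theorem~\ref{thm:encode}. We first compress an
arbitrary system into a problem of fixed shape. We then express that
problem by rank conditions on ten matrices, and finally merge these
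conditions into one tensor. All constants lie in $F_0$, while the unknowns
range over an arbitrary extension $F$.

\begin{Tlemma}\label{T1}
From a matrix system of length $\ell$ and size $d$ one can compute, in
polynomial time, $h\times h$ matrices $G_1,G_2,C,P,Q$ with $h=3\ell^2d$ and
an integer $\sigma\le h$ with the following property. The system is
solvable if and only if some $h\times h$ matrix $Z$ satisfies
\begin{equation}\label{eq:normal}
ZG_1=G_1Z,\qquad ZG_2=G_2Z,\qquad \rk(C+PZQ)\le\sigma .
\end{equation}
\end{Tlemma}

A \emph{block system} has $p$ unknown $2h\times2h$ matrices
$M_1,\dots,M_p$, each divided into four $h\times h$ blocks $M_g^{ij}$ with
$i,j\in\{1,2\}$. It consists of $p$ rank conditions and $q$ linear
equations:
\begin{equation}\label{eq:block}
\rk M_g\le\rho_g\quad(1\le g\le p),\qquad
\sum_{g=1}^pc_{eg}M_g^{i_ej_e}=C_e\quad(1\le e\le q).
\end{equation}
Here the $c_{eg}$ are given scalars and the $C_e$ are given matrices. Each
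equation involves a single block position $(i_e,j_e)$. Put
$\rho=\sum_g\rho_g$.

Let $A_1,\dots,A_a\in U\otimes V$ be linearly independent elements of rank
one, and let $B_1,\dots,B_b\in U\otimes W$ be linearly independent elements
of rank one. We write $B_j\otimes y$ for the tensor obtained by inserting
$y$ as the middle factor. A subspace of the form
\[
\mathcal L=\sum_{i=1}^aA_i\otimes W+\sum_{j=1}^bB_j\otimes V
\;\subset\;U\otimes V\otimes W
\]
will be called a \emph{fiber space of type $(a,b)$}.

\begin{Tlemma}\label{T2}
From a block system one can compute, in polynomial time, a tensor
$T_0\in U\otimes V\otimes W$ and a fiber space $\mathcal L$, where
\[
\dim U=p+q+1,\qquad \dim V=\dim W=2h+2\rho .
\]
The block system is solvable if and only if $T_0+\mathcal L$ contains a
tensor of rank at most $\rho$.
\end{Tlemma}

The third lemma is a known form of the substitution method. Versions of it
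appear in \cite{HK}, \cite{Ha} and \cite{Sh}.

\begin{Tlemma}\label{T3}
Let $\mathcal L$ be a fiber space of type $(a,b)$. Let $w_1,\dots,w_a$ and
$v_1,\dots,v_b$ be the standard bases of $F^a$ and $F^b$, and put
\[
T=T_0+\sum_iA_i\otimes w_i+\sum_jB_j\otimes v_j
\;\in\;U\otimes(V\oplus F^b)\otimes(W\oplus F^a).
\]
Then $\rk_F(T)=a+b+\min_{S\in T_0+\mathcal L}\rk_F(S)$.
\end{Tlemma}

Granting the three lemmas for the moment, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:encode}]
Apply Lemma~\ref{T1}. We rewrite (\ref{eq:normal}) as a block system with
$p=10$, $\rho_1=\dots=\rho_9=h$ and $\rho_{10}=\sigma$. Write
\[
M_g=\begin{pmatrix}M_g^{11}&R_g\\L_g&K_g\end{pmatrix}
\]
and impose the nine equations $M_g^{11}=I$ for $g\le9$. For these $g$, the
rank condition then says exactly that $K_g=L_gR_g$. Impose twenty more
equations:
\begin{align*}
&L_2=I,\quad L_4=G_1,\quad L_6=G_2,\quad L_8=I,\quad L_9=P,\\
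&L_3=L_1,\quad L_5=L_1,\quad L_7=L_1,\\
&R_1=I,\quad R_3=G_1,\quad R_5=G_2,\quad R_7=Q,\\
&R_4=R_2,\quad R_6=R_2,\quad R_9=R_8,\\
&K_1=K_2,\quad K_3=K_4,\quad K_5=K_6,\quad K_7=K_8,\quad K_{10}-K_9=C.
\end{align*}
Given a solution, put $Z=L_1$. The five equations of the last line become
\[
R_2=Z,\quad ZG_1=G_1Z,\quad ZG_2=G_2Z,\quad R_8=ZQ,\quad K_{10}=C+PZQ,
\]
so $Z$ satisfies (\ref{eq:normal}). Conversely, a solution of
(\ref{eq:normal}) determines $M_1,\dots,M_9$ and $K_{10}$ by these
formulas, and we take the other blocks of $M_{10}$ to be zero.

Thus $q=29$, and Lemma~\ref{T2} gives $\dim U=40$. Since
$9h\le\rho\le10h$, we have $\dim V=\dim W\le22h$, and hence
$a,b\le40\cdot22h$. Take $T$ from Lemma~\ref{T3}, pad its slices with zeros
to make them square, and put $r=a+b+\rho$.
\end{proof}

\subsection{The normal form: the proof of Lemma~\ref{T1}}

Let $J=J_k$ be the $k\times k$ matrix with ones just above the diagonal and
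zeros elsewhere. The matrix units are
\[
E_{ij}=(J\tp)^{i-1}(I-J\tp J)J^{j-1},
\]
so over any field
\begin{equation}\label{eq:generate}
J\text{ and }J\tp\text{ generate the full matrix algebra.}
\end{equation}

We begin with the usual linearization of noncommutative polynomials, which
goes back to Higman \cite{Hi}. Form a directed graph with a separate source
and sink for each equation. For each monomial of that equation, join the
source to the sink by a new path whose edges are labeled, in order, by the
factors. There are at most $2\ell$ vertices. Each vertex has a dimension,
at most $d$, determined by the formats of the adjacent labels. Let
$\sigma\le2\ell d$ be the sum of these dimensions.

Let $\Theta$ be the $\sigma\times\sigma$ block matrix whose $(v,v')$ block
is the sum of the labels of the edges from $v$ to $v'$. It is nilpotent,
and the blocks of $(I-\Theta)^{-1}=\sum_j\Theta^j$ are sums over paths. Let
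$E$ select the rows of the sources and let $E'$ select the columns of the
sinks. Then $E(I-\Theta)^{-1}E'$ is block diagonal, and its blocks are the
left sides of the equations. The matrix
\[
H=\begin{pmatrix}I-\Theta&E'\\E&0\end{pmatrix}
\]
has rank $\sigma+\rk\big(E(I-\Theta)^{-1}E'\big)$. Hence all the equations
hold if and only if $\rk H\le\sigma$.

Put $w=3\ell d$, so that $h=\ell w$. The matrix $H$ has at most $w$ rows
and columns, and we pad it with zeros to size $h\times h$. Regard the
unknowns as disjoint submatrices of a single unknown $w\times w$ matrix
$X$. Each occurrence of an unknown contributes to one block of $H$.
Therefore
\[
H=C+\sum_{s=1}^{\ell}P_sXQ_s=C+P(I_\ell\otimes X)Q ,
\]
where $C,P_s,Q_s$ are constant, $P$ is the block row of the $P_s$, and $Q$
is the block column of the $Q_s$. By (\ref{eq:generate}), the matrices
$I_\ell\otimes X$ are exactly those which commute with
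$G_1=J_\ell\otimes I_w$ and $G_2=J_\ell\tp\otimes I_w$. \qed

\subsection{Fiber spaces: the proofs of Lemmas~\ref{T2} and~\ref{T3}}

\begin{proof}[Proof of Lemma~\ref{T2}]
Let $U^*$ have the basis
$\delta,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q$, and put
\[
\beta_e'=\beta_e-\sum_gc_{eg}\alpha_g .
\]
Let $V=V_1\oplus V_2\oplus V_3\oplus V_4$ with $V_1=V_2=F^h$ and
$V_3=V_4=F^\rho$, and decompose $W$ in the same way. Contracting a tensor
$S$ with $\gamma\in U^*$ gives a matrix $S(\gamma)$ with sixteen blocks
$S(\gamma)^{ij}$. Fix diagonal $\rho\times\rho$ matrices
$\Pi_1,\dots,\Pi_p$ with entries $0$ and $1$, such that $\rk\Pi_g=\rho_g$
and $\sum_g\Pi_g=I$. Define $T_0$ by
\[
T_0(\beta_e)^{i_ej_e}=C_e,\qquad T_0(\alpha_g)^{33}=\Pi_g,\qquad
T_0(\delta)^{44}=I,
\]
all other blocks of these slices being zero. Note that
$T_0(\beta_e')^{44}=0$.

Define subspaces of $U^*$ by
\begin{gather*}
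\Gamma_i=\langle\beta_e:i_e=i\rangle,\qquad
\Delta_j=\langle\beta_e:j_e=j\rangle\qquad(i,j=1,2),\\
\Gamma_3=\Delta_3=\langle\alpha_1,\dots,\alpha_p\rangle,\qquad
\Gamma_4=\Delta_4=\langle\delta,\beta_1',\dots,\beta_q'\rangle,
\end{gather*}
and put
\[
\mathcal L=\sum_i\Gamma_i^\perp\otimes V_i\otimes W
+\sum_j\Delta_j^\perp\otimes V\otimes W_j .
\]
Product bases of $\bigoplus_i\Gamma_i^\perp\otimes V_i$ and
$\bigoplus_j\Delta_j^\perp\otimes W_j$ exhibit $\mathcal L$ as a fiber
space. We also have
\[
\mathcal L=\bigoplus_{i,j}(\Gamma_i\cap\Delta_j)^\perp\otimes V_i\otimes W_j .
\]
Thus $S\in T_0+\mathcal L$ if and only if
\begin{equation}\label{eq:agree}
S(\gamma)^{ij}=T_0(\gamma)^{ij}\quad
\text{for all $i,j$ and all }\gamma\in\Gamma_i\cap\Delta_j .
\end{equation}

A tensor of rank at most $\rho$ can be written as
$S=\sum_{l=1}^\rho x_l\otimes y_l\otimes z_l$. Let $Y_i$ be the matrix
whose columns are the $V_i$ components of the $y_l$, and define $Z_j$
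likewise from the $z_l$. With $D(\gamma)=\diag(\gamma(x_l))$ we have
\begin{equation}\label{eq:YDZ}
S(\gamma)^{ij}=Y_iD(\gamma)Z_j\tp .
\end{equation}

Suppose such an $S$ satisfies (\ref{eq:agree}). From
$Y_4D(\delta)Z_4\tp=I$, the square matrices $Y_4$ and $Z_4$ are invertible.
Then $Y_4D(\beta_e')Z_4\tp=0$ gives
\[
D(\beta_e)=\sum_gc_{eg}D(\alpha_g).
\]
Summing $Y_3D(\alpha_g)Z_3\tp=\Pi_g$ over $g$ shows that $Y_3$ and $Z_3$
are invertible, and therefore $\rk D(\alpha_g)=\rho_g$. Put
\[
M_g=\begin{pmatrix}Y_1\\Y_2\end{pmatrix}D(\alpha_g)
\begin{pmatrix}Z_1\\Z_2\end{pmatrix}\tp .
\]
Then $\rk M_g\le\rho_g$, and
$\sum_gc_{eg}M_g^{i_ej_e}=S(\beta_e)^{i_ej_e}=C_e$. This solves
(\ref{eq:block}).

Conversely, suppose the $M_g$ solve (\ref{eq:block}). Write each $M_g$ as a
sum of $\rho_g$ matrices of rank at most one. This gives $Y_1,Y_2,Z_1,Z_2$
with $M_g^{ij}=Y_i\Pi_gZ_j\tp$. Put $Y_3=Y_4=Z_3=Z_4=I$, and choose the
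$x_l$ so that
\[
D(\delta)=I,\qquad D(\alpha_g)=\Pi_g,\qquad D(\beta_e')=0 .
\]
This is possible because $\delta,\alpha_g,\beta_e'$ form a basis of $U^*$.
Define $S$ by (\ref{eq:YDZ}). It remains to check (\ref{eq:agree}).

For $i,j\le2$, the space $\Gamma_i\cap\Delta_j$ is spanned by the $\beta_e$
with $(i_e,j_e)=(i,j)$, and (\ref{eq:agree}) follows from (\ref{eq:block}).
In positions $(3,3)$ and $(4,4)$ it holds by construction. In every other
position all slices of $T_0$ vanish. If exactly one of $i,j$ is $3$, then
$\Gamma_i\cap\Delta_j=0$. If one is $4$ and the other is at most $2$, then
any $\gamma\in\Gamma_i\cap\Delta_j$ has no $\delta$ component. It is
therefore a combination of the $\beta_e'$, and $D(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{T3}]
If $S=T_0+\sum_iA_i\otimes z_i+\sum_jB_j\otimes y_j$, then
\[
T=S+\sum_iA_i\otimes(w_i-z_i)+\sum_jB_j\otimes(v_j-y_j).
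\]
Hence $\rk T\le\rk S+a+b$.

For the opposite inequality, take a shortest decomposition
$T=\sum_lx_l\otimes y_l\otimes z_l$. The images of the $z_l$ in $F^a$ span
$F^a$, since a nonzero functional killing them would give a linear relation
among the $A_i$. So some $a$ of the $z_l$ span a complement of $W$. Let
$\pi$ be the projection onto $W$ along this complement. Applying it to the
third factor gives the tensor
\[
T_0+\sum_iA_i\otimes\pi(w_i)+\sum_jB_j\otimes v_j ,
\]
of rank at most $\rk T-a$. Its components along the $v_j$ are still the
independent elements $B_j$. The same argument in the second factor now
produces an element of $T_0+\mathcal L$ of rank at most $\rk T-a-b$.
\end{proof}

\section{The lower bound over the reals}\label{sec:real}

In this section we construct the following reduction, from which
Theorem~\ref{thm:real} and Corollary~\ref{cor:threshold} follow quickly.

\begin{proposition}\label{prop:real}
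A 3--CNF formula with $N$ clauses can be converted in polynomial time into
a matrix system over $\Q$ of length $O(1)$ and size $O(\sqrt N)$, which has
a real solution if and only if the formula is satisfiable.
\end{proposition}

From now on, rows and columns are numbered from $0$. We write $x\circ y$
for the entrywise product of matrices, $\one$ for the all-ones matrix, and
$\|x\|$ for the largest absolute value of an entry of $x$.

Let $\varepsilon$ be a unit in a commutative ring. Define linear maps
$\varphi,\psi,\chi$ from $m\times m$ matrices to matrices of formats
$m\times2m$, $2m\times m$ and $m\times m$ respectively, by
\[
\varphi(E_{ik})=\varepsilon^{k^2}E_{i,i+k},\qquad
\psi(E_{ik})=\varepsilon^{-k^2-2ik}E_{i+k,k},\qquad
\chi(E_{ik})=\varepsilon^{2ik}E_{ik}.
\]
We need three facts. The first is a form of Strassen's degeneration of
matrix multiplication to independent scalar products \cite{St}.

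\begin{Hlemma}[Strassen]\label{H1}
For $m\times m$ matrices $x$ and $y$,
\[
\chi\big(\varphi(x)\psi(y)\big)_{ik}
=\sum_u\varepsilon^{u^2}x_{i,k+u}\,y_{i+u,k},
\]
where $u$ runs over the integers for which both entries exist.
\end{Hlemma}

The images of $\varphi$ and $\psi$ are spaces of band matrices. A matrix
system cannot directly require individual entries to vanish, so we replace
each of these spaces by a nearby one which is defined by a single equation.
For real $0<\varepsilon<1$, put
\[
\lambda=\varepsilon^{-3m^2-1},\qquad
D=\diag(1,\lambda^2,\lambda^4,\dots,\lambda^{2m-2}).
\]
Let $X',X''$ denote the left and right halves of an $m\times2m$ matrix $X$.
Let $Y',Y''$ denote the upper and lower halves of a $2m\times m$ matrix
$Y$. Consider the equations
\begin{equation}\label{eq:band}
DX'=\lambda X''D,\qquad Y'D=\lambda DY''.
\end{equation}

\begin{Hlemma}\label{H2}
For each real $m\times m$ matrix $x$, the first equation of
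(\ref{eq:band}) has a unique solution $X=\widetilde\varphi(x)$ which agrees
with $\varphi(x)$ in the positions $(i,i+k)$, $0\le i,k<m$. For each $y$,
the second has a unique solution $Y=\widetilde\psi(y)$ which agrees with
$\psi(y)$ in the positions $(i+k,k)$. Every solution arises in this way.
The bilinear map
\[
x*y=\chi\big(\widetilde\varphi(x)\,\widetilde\psi(y)\big)
\]
satisfies $\|x*y-x\circ y\|\le5m\varepsilon\|x\|\|y\|$.
\end{Hlemma}

\begin{Hlemma}\label{H3}
Let $0<\eta\le1/100$, and let $*$ be a bilinear operation on real
$m\times m$ matrices with $\|x*y-x\circ y\|\le\eta\|x\|\|y\|$. Consider the
equations
\begin{equation}\label{eq:cube}
x*\one=\one*y,\qquad x*y=\one .
\end{equation}
For every real solution there is a matrix $s$ with entries $\pm1$ such that
$\|x-s\|\le10\eta$. Conversely, for every such $s$ there is a real solution
with $\|x-s\|\le10\eta$.
\end{Hlemma}

These lemmas are proved in Subsection~\ref{sub:H}. We first put them to
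use.

\begin{proof}[Proof of Proposition~\ref{prop:real}]
The textbook reduction \cite[Section~34.5.5]{CLRS} converts the formula in
polynomial time into an equivalent instance of Subset Sum, with two
integers for each variable and two for each clause. This makes at most $8N$
integers. Put $m=\lceil\sqrt{8N}\,\rceil$, pad the list with zeros, and
pass from coefficients $0,1$ to coefficients $\pm1$. We obtain integers
$w_{ik}$ and $t$ such that the formula is satisfiable if and only if
\begin{equation}\label{eq:subset}
\sum_{0\le i,k<m}w_{ik}s_{ik}=t
\end{equation}
for some choice of signs $s_{ik}$.

Put $\omega=1+\sum|w_{ik}|$ and $\varepsilon=1/(500m\omega)$, so that
$\eta=5m\varepsilon=1/(100\omega)$. Let $\Omega$ be the $2m\times m$ matrix
with $\Omega_{i+k,i}=\varepsilon^{-k^2}w_{ik}$ and all other entries zero.
Then
\[
\tr\big(\widetilde\varphi(x)\Omega\big)=\sum w_{ik}x_{ik}.
\]
Let $J=J_m$, and let $e$ be the first standard column vector of length $m$.

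The unknowns of our system are $X$, $Y$, two $m\times m$ matrices
$Z_1,Z_2$, and two $1\times1$ matrices $\tau,\tau'$. The equations are
(\ref{eq:band}) and
\begin{gather}
X\,\widetilde\psi(\one)=\widetilde\varphi(\one)\,Y,\qquad
XY=\chi^{-1}(\one),\label{eq:sys1}\\
X\Omega-t\,ee\tp-e\tau e\tp=[J,Z_1]+[J\tp,Z_2],\qquad
\tau^2+\tau'^2=\tfrac14 .\label{eq:sys2}
\end{gather}
The halves of $X$ and $Y$ are obtained by multiplying with constant
matrices. So this is a matrix system of size $2m$ whose length is an
absolute constant. Its constants are rational numbers with polynomially
many digits, computable in polynomial time.

By Lemma~\ref{H2}, equations (\ref{eq:band}) and (\ref{eq:sys1}) say
exactly that $X=\widetilde\varphi(x)$ and $Y=\widetilde\psi(y)$ for a
solution $(x,y)$ of (\ref{eq:cube}).

The matrices $[J,Z_1]+[J\tp,Z_2]$ form a linear space. Its annihilator
under the trace pairing consists of the matrices commuting with $J$ and
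$J\tp$, which are the scalars by (\ref{eq:generate}). It is therefore the
space of matrices of trace zero. Consequently (\ref{eq:sys2}) can be solved
over $\R$ for $Z_1,Z_2,\tau,\tau'$ if and only if
\begin{equation}\label{eq:test}
\Big|\sum w_{ik}x_{ik}-t\Big|\le\tfrac12 .
\end{equation}

If $\|x-s\|\le10\eta$ for a matrix of signs $s$, then $\sum w_{ik}x_{ik}$
is within $1/10$ of the integer $\sum w_{ik}s_{ik}$. In that case
(\ref{eq:test}) is equivalent to (\ref{eq:subset}). The two assertions of
Lemma~\ref{H3} now give the two directions of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real} and
Corollary~\ref{cor:threshold}]
Combine Proposition~\ref{prop:real} with Theorem~\ref{thm:encode} and clear
denominators. In polynomial time we obtain an integer tensor $T$ of format
$40\times n\times n$ and an integer $r$, such that the formula is
satisfiable if and only if $\rk_\R(T)\le r$. Moreover $n^2,r^2\le C_0N$ for
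an absolute constant $C_0$. Either of the algorithms excluded by the
theorem would decide satisfiability in time $2^{cC_0N}N^{O(1)}$. For small
$c$ this contradicts ETH.

The first assertion of the corollary follows from Lemma~\ref{lem:upper}.
For the second, suppose the instances with $r\le f(|T|)$ can be solved in
time $O(|T|^a)$, with $a\ge1$. Fix $\theta>0$. For large $N$, pad the
tensor above with zeros until $2^{\theta N}\le|T|\le2^{2\theta N}$. The
rank is unchanged, and $r\le\sqrt{C_0N}\le f(|T|)$ once $N$ is large.
Satisfiability is thus decided in time $2^{2a\theta N}N^{O(1)}$. Since
$\theta$ is arbitrary, this contradicts ETH.
\end{proof}

\subsection{Approximate entrywise products: the proofs of
Lemmas~\ref{H1}--\ref{H3}}\label{sub:H}

\begin{proof}[Proof of Lemma~\ref{H1}]
The product $\varphi(E_{ik'})\psi(E_{i'k})$ vanishes unless $i+k'=i'+k$,
that is, unless $k'=k+u$ and $i'=i+u$ for some $u$. In that case its image
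under $\chi$ is $E_{ik}$ times $\varepsilon$ to the power
\[
(k+u)^2-k^2-2(i+u)k+2ik=u^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{H2}]
Entry by entry, the first equation of (\ref{eq:band}) reads
\[
\lambda^{2i}X_{ij}=\lambda^{2j+1}X_{i,j+m}\qquad(0\le i,j<m).
\]
Exactly one of these two positions lies in the band
$\{(i,i+k):0\le i,k<m\}$. It is $(i,j)$ if $j\ge i$, and $(i,j+m)$ if
$j<i$. In both cases the equation expresses the entry off the band as the
entry on the band times a positive number at most $\lambda^{-1}$. So the
entries on the band are arbitrary and determine the others linearly. The
second equation is the transpose of the first. This proves the assertions
about solutions, and gives
\[
\|\widetilde\varphi(x)-\varphi(x)\|\le\lambda^{-1}\|\varphi(x)\|,\qquad
\|\widetilde\psi(y)-\psi(y)\|\le\lambda^{-1}\|\psi(y)\|,
\]
as well as $\|\widetilde\psi(y)\|=\|\psi(y)\|$.

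We have $\|\varphi(x)\|\le\|x\|$ and
$\|\psi(y)\|\le\varepsilon^{-3m^2}\|y\|$. Each entry of a product is a sum
of $2m$ terms, so
\[
\|\widetilde\varphi(x)\widetilde\psi(y)-\varphi(x)\psi(y)\|
\le4m\lambda^{-1}\varepsilon^{-3m^2}\|x\|\|y\|
=4m\varepsilon\|x\|\|y\|.
\]
The map $\chi$ does not increase the norm. Finally, in Lemma~\ref{H1} the
term $u=0$ is $x_{ik}y_{ik}$. There are fewer than $m$ other terms, each of
absolute value at most $\varepsilon\|x\|\|y\|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{H3}]
The linear maps $x\mapsto x*\one$ and $y\mapsto\one*y$ are within $\eta$ of
the identity in operator norm. So the first equation of (\ref{eq:cube}) is
equivalent to $y=\Phi x$, for a linear map $\Phi$ within
$2\eta/(1-\eta)\le3\eta$ of the identity. Put $\xi(x)=x*\Phi x-x\circ x$.
Then
\[
\|\xi(x)\|\le\eta\|x\|\|\Phi x\|+\|x\|\|\Phi x-x\|\le5\eta\|x\|^2,
\]
and the second equation becomes
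\begin{equation}\label{eq:square}
x_{ik}^2=1-\xi(x)_{ik}\qquad\text{for all }i,k.
\end{equation}

Suppose $x$ solves (\ref{eq:square}). Looking at an entry of largest
absolute value gives $\|x\|^2\le1+5\eta\|x\|^2$, so $\|x\|^2\le2$. Hence
$|x_{ik}^2-1|\le10\eta$, and $x_{ik}$ is within $10\eta$ of $1$ or $-1$.

Conversely, fix $s$. On the cube $\|x-s\|\le10\eta$ we have $\|x\|^2\le2$
and $\|\xi(x)\|\le10\eta\le1/10$. Since $|\sqrt{1-u}-1|\le|u|$ for
$|u|\le1$, the continuous map
\[
x\longmapsto\Big(s_{ik}\sqrt{1-\xi(x)_{ik}}\,\Big)_{i,k}
\]
sends this cube into itself. By Brouwer's theorem it has a fixed point,
which solves (\ref{eq:square}).
\end{proof}

\section{The lower bound over an arbitrary field}\label{sec:any}

To prove Theorem~\ref{thm:any}, we compute entrywise products exactly. We
take a tensor power of the identity in Lemma~\ref{H1} and extract its
constant term. This is the standard passage from approximate to exact
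bilinear algorithms \cite{Bi,St}. Throughout this section, the constants
lie in the prime field of $F$.

\subsection{Exact entrywise products}

We say that a matrix system \emph{defines} a relation among some of its
unknowns if the relation holds exactly when the system can be solved for
the remaining unknowns.

\begin{lemma}\label{lem:hadamard}
Let $m=b^\kappa$. The relation $Z=X\circ Y$ among $m\times m$ matrices is
defined by a matrix system of length $O(\kappa b^2)$ and size at most
$\kappa b^22^\kappa m$.
\end{lemma}

\begin{proof}
Put $\nu=\kappa b^2$. Let $\varepsilon$ be the cyclic shift matrix of size
$\nu\times\nu$, and let $\mathcal R=F[\varepsilon]$. We regard matrices
over $\mathcal R$ as block matrices over $F$. Take the maps
$\varphi,\psi,\chi$ of Section~\ref{sec:real} for $b\times b$ matrices over
$\mathcal R$. Through the Kronecker product, their $\kappa$th tensor powers
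act on $m\times m$ matrices. For $X$ and $Y$ with entries in $F$,
Lemma~\ref{H1} gives
\begin{equation}\label{eq:power}
\chi^{\otimes\kappa}\big(\varphi^{\otimes\kappa}(X)\,
\psi^{\otimes\kappa}(Y)\big)
=X\circ Y+\sum_{j=1}^{\kappa(b-1)^2}\varepsilon^jZ_j ,
\end{equation}
where the $Z_j$ have entries in $F$. Indeed, the exponents which occur are
$u_1^2+\dots+u_\kappa^2$ with $|u_i|<b$, and the term with all $u_i=0$ is
$X\circ Y$. For $0<j<\nu$, the $(0,0)$ entry of $\varepsilon^j$ is zero. So
we recover $X\circ Y$ from (\ref{eq:power}) by selecting the $(0,0)$ entry
of every block. This selection is a multiplication by constants on the left
and right.

It remains to express the left side of (\ref{eq:power}) by equations. Let
$e_0,\dots,e_{\nu-1}$ be the standard columns of length $\nu$. The
inclusion of matrices over $F$ into matrices over $\mathcal R$ is
\[
X\longmapsto\sum_{j=0}^{\nu-1}(I\otimes e_j)\,X\,(I\otimes e_j\tp),
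\]
a sum of $\nu$ monomials. Each of $\varphi,\psi,\chi$ sends $E_{ik}$ to
some $\varepsilon^aE_{i'k'}$, with $a,i',k'$ depending on $(i,k)$. It
therefore has the form
\[
x\longmapsto\sum_{i,k}(\varepsilon^aE_{i'i})\,x\,E_{kk'},
\]
a sum of $b^2$ monomials. Tensoring the constants with identity matrices
gives such an expression for the map acting on just one of the $\kappa$
factors. The tensor power is a composition of $\kappa$ maps of this kind.

Introduce an unknown and a defining equation for each intermediate result.
The total length is $O(\nu+\kappa b^2)$, and no matrix has more than
$\nu(2b)^\kappa$ rows or columns.
\end{proof}

\subsection{Permutations of the entries}

Assume now that $b$ is a power of $2$. The positions of an $m\times m$
matrix are then binary words of length $2\log m$.

\begin{lemma}\label{lem:perm}
For any permutation $\pi$ of the $m^2$ positions, the relation $Y=\pi(X)$
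is defined by a matrix system of length $O(\kappa b^2\log m)$ and size at
most $\kappa b^22^\kappa m$.
\end{lemma}

\begin{proof}
We use the theorem of Bene\v s \cite{Be}. Every permutation of
$\{0,1\}^\mu$ is a product of $2\mu-1$ layers, computable in time
polynomial in $2^\mu$. A layer is attached to one coordinate, and exchanges
some of the pairs of words which differ in that coordinate only.

Consider one layer. Let $\overline X$ be obtained from $X$ by exchanging
all pairs for its coordinate. This coordinate belongs either to the row
index or to the column index, so $\overline X$ is $X$ multiplied on one
side by a permutation matrix. Let $A$ be the constant matrix with entry $1$
in the positions moved by the layer and $0$ elsewhere. The layer acts by
\[
X\longmapsto X+A\circ(\overline X-X).
\]
Now apply Lemma~\ref{lem:hadamard} once for each layer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:any}}

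Take a 3--CNF formula with $N\ge2$ clauses. Repeating literals if
necessary, assume that each clause has exactly three. Put
\[
\kappa=\big\lceil\sqrt{\log N}\,\big\rceil,\qquad
b=2^{\lceil\log(3N)/(2\kappa)\rceil},\qquad m=b^\kappa .
\]
Then $\sqrt{3N}\le m\le2^\kappa\sqrt{3N}$ and $b=2^{O(\sqrt{\log N})}$.

Assign distinct positions of an $m\times m$ matrix to the $3N$ occurrences
of literals. Let $\pi$ cyclically permute the occurrences of each variable,
and let $\theta$ cyclically permute the three occurrences in each clause.
Both fix the unused positions. Let $S$ be the constant matrix with entry
$1$ at the positive literals and $0$ elsewhere. Consider the conditions
\begin{equation}\label{eq:sat}
\pi(X)=X,\qquad Y=X-S,\qquad Y\circ\theta(Y)\circ\theta^2(Y)=0 .
\end{equation}
The first says that $X$ assigns a single element of $F$ to each variable.
The others say that $X$ vanishes in the unused positions, and that in every
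clause some variable has the value, $0$ or $1$, which makes its literal
true. A satisfying assignment therefore gives a solution. Conversely, a
solution gives a satisfying assignment after any values other than $0$ and
$1$ are replaced by $0$.

By Lemmas~\ref{lem:hadamard} and~\ref{lem:perm}, the conditions
(\ref{eq:sat}) are defined by a matrix system of length
$2^{O(\sqrt{\log N})}$, whose size lies between $m$ and
$\sqrt N\,2^{O(\sqrt{\log N})}$. The system is computable in polynomial
time. Theorem~\ref{thm:encode} converts it into an equivalent instance of
the rank problem over $F$, with $40$ slices and
\[
\sqrt N\le r\le\sqrt N\,2^{C_1\sqrt{\log N}}
\]
for an absolute constant $C_1>0$. Taking $C=3C_1$, we find
\[
\frac{r^2}{2^{C\sqrt{\log r}}}
\le N\,2^{(2-3/\sqrt2)\,C_1\sqrt{\log N}}=o(N).
\]
An algorithm with the running time in Theorem~\ref{thm:any} would therefore
decide satisfiability in time $2^{o(N)}$, contrary to ETH. \qed

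\begin{thebibliography}{99}

\bibitem{Be} V.\,E. Bene\v s, \emph{Optimal rearrangeable multistage
connecting networks}, Bell System Tech. J. 43 (1964), 1641--1656.

\bibitem{BSV} V. Bhargava, S. Saraf, I. Volkovich, \emph{Reconstruction
algorithms for low-rank tensors and depth-3 multilinear circuits},
Proc. STOC 2021.

\bibitem{BS} V. Bhargava, D. Shringi, \emph{Faster \& deterministic FPT
algorithm for worst-case tensor decomposition}, Proc. ICALP 2025.

\bibitem{Bi} D. Bini, \emph{Relations between exact and approximate
bilinear algorithms. Applications}, Calcolo 17 (1980), 87--97.

\bibitem{CLRS} T.\,H. Cormen, C.\,E. Leiserson, R.\,L. Rivest, C. Stein,
\emph{Introduction to Algorithms}, third edition, MIT Press, 2009.

\bibitem{Ha} J. H\aa stad, \emph{Tensor rank is NP-complete},
J. Algorithms 11 (1990), 644--654.

\bibitem{Hi} G. Higman, \emph{The units of group-rings}, Proc. London
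Math. Soc. (2) 46 (1940), 231--248.

\bibitem{HK} J.\,E. Hopcroft, L.\,R. Kerr, \emph{On minimizing the number
of multiplications necessary for matrix multiplication}, SIAM J. Appl.
Math. 20 (1971), 30--36.

\bibitem{IP} R. Impagliazzo, R. Paturi, \emph{On the complexity of
$k$-SAT}, J. Comput. System Sci. 62 (2001), 367--375.

\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane, \emph{Which problems have
strongly exponential complexity?}, J. Comput. System Sci. 63 (2001),
512--530.

\bibitem{Ja} J. Ja'Ja', \emph{Optimal evaluation of pairs of bilinear
forms}, SIAM J. Comput. 8 (1979), 443--462.

\bibitem{PSV} S. Peleg, A. Shpilka, B.\,L. Volk, \emph{Tensor
reconstruction beyond constant rank}, Proc. ITCS 2024.

\bibitem{Re} J. Renegar, \emph{On the computational complexity and geometry
of the first-order theory of the reals, Part I}, J. Symbolic Comput. 13
(1992), 255--299.

\bibitem{SS} M. Schaefer, D. \v Stefankovi\v c, \emph{The complexity of
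tensor rank}, Theory Comput. Syst. 62 (2018), 1161--1174.

\bibitem{Sh} Y. Shitov, \emph{How hard is the tensor rank?},
arXiv:1611.01559.

\bibitem{SWZ} Z. Song, D.\,P. Woodruff, P. Zhong, \emph{Relative error
tensor low rank approximation}, Proc. SODA 2019.

\bibitem{St} V. Strassen, \emph{Relative bilinear complexity and matrix
multiplication}, J. Reine Angew. Math. 375/376 (1987), 406--443.

\bibitem{Ya} J. Yang, \emph{Fixed-parameter tractability of canonical
polyadic decomposition over finite fields}, preprint, 2024.

\end{thebibliography}
\end{document}
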